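# A short proof of Rubenthaler's Smith algebra theorem, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(G,V)$ be a multiplicity free space with a one-dimensional quotient. Rubenthaler's theorem presents the algebra of $[G,G]$-invariant differential operators on $V$ as a quotient of a Smith algebra over its centre. The known proof rests on Knop's Harish-Chandra isomorphism. We give a proof by Schur's lemma and finite differences. We also show that the published statement is false for some reducible $V$. We prove it in every case in which it is true, including all irreducible $V$. With $[G,G]$ replaced by the stabilizer of the relative invariant, we prove it without exception.

## 1. Introduction

### Notation

Let $V$ be a finite-dimensional complex representation of a connected reductive group $G$, and put $G'=[G,G]$. Passing to the image, we may assume $G\subset GL(V)$. Throughout, $V$ is *multiplicity free*: no simple $G$-module occurs twice in $\mathbb C[V]$.

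Fix a nonconstant polynomial $f$ with $g\cdot f=\chi(g)f$ for a character $\chi$ of $G$. We say that $f$ is a semi-invariant of *weight* $\chi$. Multiplicity freeness forces $\chi\neq1$ and forces $f$ to be homogeneous, say of degree $d$. One says that $(G,V)$ has a *one-dimensional quotient* if $\mathbb C[V]^{G'}=\mathbb C[f]$ for such an $f$.

In each degree, $\mathbb C[V^*]$ is dual to $\mathbb C[V]$. So $V^*$ is also multiplicity free, and it carries a semi-invariant $f^*$ of degree $d$ and weight $\chi^{-1}$. It is unique up to a scalar, whose choice plays no role.

Let $\Omega=\{f\ne0\}$, and let $D(V)\subset D(\Omega)$ be the algebras of algebraic differential operators. Put
$$X=f,\qquad Y=f^*(\partial),\qquad E=\text{the Euler operator},\qquad A=D(V)^G .$$
Then $E,XY\in A$, $[E,X]=dX$ and $[E,Y]=-dY$. We write $A[X,Y]$ for the algebra generated by $A$, $X$ and $Y$.

For a commutative $\mathbb C$-algebra $Z$ and $u\in Z[t]$, let $U(Z,u,d)$ be the $Z$-algebra with generators $x,y,e$ and relations
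$$[e,x]=dx,\qquad [e,y]=-dy,\qquad xy=u(e),\qquad yx=u(e+d).\tag{1}$$
The Smith algebra [S] is defined by the first two relations and $[y,x]=u(e+d)-u(e)$. Thus $U(Z,u,d)$ is its quotient by the ideal generated by $xy-u(e)$.

### Previous results

The main theorem of Rubenthaler's note [R2, Theorem 2.8] is the following statement.

> **(R)** Suppose $\mathbb C[V]^{G'}=\mathbb C[f]$, and let $Z'$ be the centre of $D(\Omega)^{G'}$. Then $XY=u(E)$ for a unique $u\in Z'[t]$, and $x\mapsto X$, $y\mapsto Y$, $e\mapsto E$ defines an isomorphism of $Z'$-algebras
> $$U(Z',u,d)\xrightarrow{\ \sim\ }A[X,Y]=D(V)^{G'}.$$

Rubenthaler first treated regular prehomogeneous spaces of commutative parabolic type [R1]. The general argument is sketched in [R2] and written out in [R3]. I know of no other proof. It has two main ingredients.

1. A decomposition of $D(V)^{G'}$ into the spaces $AX^k$ and $AY^k$, which [R2] credits to Levasseur [L, Theorem 4.11].
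2. The assertion that $A$ is a polynomial ring in $E$ over the centre [R2, Theorem 2.6]. This is the key step. It is derived from Knop's Harish-Chandra isomorphism for multiplicity free spaces [K] and a lemma on the invariants of the little Weyl group.

### What is new

Let $H=\ker\chi$ be the stabilizer of $f$. It contains $G'$.

**Theorem 1.** *Let $V$ be any multiplicity free space and $f$ any nonconstant semi-invariant. Then $D(\Omega)^H$ and $D(V)^H$ have the same centre $Z$, and $A=Z[E]$ is a polynomial ring in $E$ over $Z$. In particular $XY=u(E)$ for a unique $u\in Z[t]$. The assignment $x\mapsto X$, $y\mapsto Y$, $e\mapsto E$ defines an isomorphism of $Z$-algebras*
$$U(Z,u,d)\xrightarrow{\ \sim\ }A[X,Y]=D(V)^H .$$

The main contribution is the proof, in §2. Ingredient 1 comes from Schur's lemma and the symmetry between $V$ and $V^*$. Ingredient 2 comes from the observation that $a\mapsto X^{-1}aX-a$ lowers the order of a differential operator. The proof uses no Harish-Chandra isomorphism, little Weyl group, Capelli operators, Bernstein–Sato polynomials or classification.

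To compare $H$ with $G'$, suppose $\mathbb C[V]^{G'}=\mathbb C[f]$. Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $T'\subset T$ be the corresponding maximal torus of $G'$. Let $\Delta_0=f,\Delta_1,\dots,\Delta_r$ be the irreducible $B$-semi-invariant polynomials, up to scalars, and let $\lambda_0,\dots,\lambda_r$ be their weights. Consider the condition

> **(I)** The restrictions of $\lambda_1,\dots,\lambda_r$ to $T'$ are linearly independent.

**Theorem 2.** *Suppose $\mathbb C[V]^{G'}=\mathbb C[f]$.*

*(a) If (I) holds, then $D(V)^{G'}=D(V)^H$ and $D(\Omega)^{G'}=D(\Omega)^H$. Hence (R) holds exactly as stated.*

*(b) If (I) fails, then $A[X,Y]\ne D(V)^{G'}$. Hence (R) is false.*

*(c) Condition (I) holds if the centre of $G$ has dimension at most one, and in particular if $V$ is irreducible.*

Case (b) occurs already for $V=\mathbb C^2\oplus\mathbb C^2$ (see §4), so (R) needs a correction. By (b), condition (I) excludes only cases in which (R) is false. In those cases Theorem 1 still gives the asserted presentation of $A[X,Y]$ over its centre.

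## 2. Proof of Theorem 1

### Step 1. $D(\Omega)^G=A$, and $A$ is commutative

The module $\mathbb C[\Omega]$ is the increasing union of the modules $f^{-m}\mathbb C[V]$. Each of these is a twist of $\mathbb C[V]$ by a character, so $\mathbb C[\Omega]$ is multiplicity free. By Schur's lemma, every element of $D(\Omega)^G$ acts by a scalar on each simple summand. These operators therefore commute with one another and preserve $\mathbb C[V]$.

An operator $D=\sum c_\alpha\partial^\alpha$ that preserves $\mathbb C[V]$ has polynomial coefficients. Indeed, in linear coordinates $\xi$,
$$D(\xi^\alpha)=\alpha!\,c_\alpha+\sum_{|\beta|<|\alpha|}c_\beta\,\partial^\beta(\xi^\alpha),$$
and induction on $|\alpha|$ applies.

### Step 2. The grading and the centre

The character $\chi$ identifies $G/H$ with $\mathbb C^*$. So $D(\Omega)^H$ and $D(V)^H$ are the direct sums of their subspaces $D(\Omega)_k$ and $D(V)_k$ of weight $\chi^k$, for $k\in\mathbb Z$.

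Since $X$ has weight $\chi$ and is invertible in $D(\Omega)$, Step 1 gives
$$D(\Omega)_k=AX^k=X^kA\qquad(k\in\mathbb Z).$$
For $k\ge0$ this space lies in $D(V)$. Hence
$$D(V)_k=AX^k=X^kA\qquad(k\ge0).\tag{2}$$

Let $\eta$ be the coordinates on $V^*$ dual to $\xi$. The rule $\xi_i\mapsto\partial/\partial\eta_i$, $\partial/\partial\xi_i\mapsto\eta_i$ defines a $G$-equivariant anti-isomorphism $D(V)\to D(V^*)$. It sends $Y$ to multiplication by $f^*$. Thus (2), applied to $(V^*,f^*)$, gives $D(V)_{-k}=AY^k$ for $k\ge 0$. Therefore
$$D(V)^H=\bigoplus_{k\ge0}AX^k\ \oplus\ \bigoplus_{k>0}AY^k=A[X,Y].\tag{3}$$

Put $Z=\{a\in A: aX=Xa\}$. Its elements commute with $A$ and $X^{\pm1}$, so they are central in $D(\Omega)^H$ and in $D(V)^H$. Conversely, a central element of either algebra commutes with $E$ and $X$. Since $\operatorname{ad}E$ acts on $AX^k$ by the scalar $kd$, such an element lies in $A$, and hence in $Z$. So $Z$ is the centre of both algebras.

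### Step 3. $A$ is the polynomial ring $Z[E]$

For $a\in A$ put
$$\delta(a)=X^{-1}aX-a=X^{-1}[a,X].$$
This operator is $G$-invariant, so it lies in $A$ by Step 1. The kernel of $\delta$ is $Z$. Because $X$ is a function, $\delta$ strictly lowers the order of every nonzero operator (we give $0$ order $-1$). Because $X^{-1}EX=E+d$,
$$\delta\big(p(E)\big)=p(E+d)-p(E)\qquad(p\in Z[t]).\tag{4}$$

We show that every $a\in A$ lies in $Z[E]$, by induction on its order. The case $a=0$ is trivial. Otherwise, the induction hypothesis gives $\delta(a)=q(E)$ for some $q\in Z[t]$. Choose $p\in Z[t]$ with
$$p(t+d)-p(t)=q(t).$$
This is possible because $(t+d)^{n+1}-t^{n+1}$ has leading term $(n+1)d\,t^n$. By (4), $a-p(E)\in\ker\delta=Z$. Hence $a\in Z[E]$.

If $p\in Z[t]$ has degree $n$ and leading coefficient $z\neq0$, then (4) gives $\delta^n(p(E))=n!\,d^nz\neq0$. So $p(E)\neq0$, and evaluation at $E$ is an isomorphism $Z[t]\to A$.

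### Step 4. The presentation

By Step 3, $XY=u(E)$ for a unique $u\in Z[t]$. Then
$$YX=X^{-1}(XY)X=u(E+d).$$
So $X,Y,E$ satisfy (1), and we obtain a $Z$-algebra homomorphism $\varphi:U(Z,u,d)\to D(V)^H$.

The relations (1) let us move polynomials in $e$ to the left, and replace each adjacent pair $xy$ or $yx$ by such a polynomial. Hence every element of $U(Z,u,d)$ has the form
$$\sum_{k\ge0}p_k(e)x^k+\sum_{k>0}q_k(e)y^k,\qquad p_k,q_k\in Z[t].$$
Its image under $\varphi$ is $\sum p_k(E)X^k+\sum q_k(E)Y^k$. By (3), Step 3 and the fact that the Weyl algebra $D(V)$ is a domain, every element of $D(V)^H$ has exactly one expression of this form. So $\varphi$ is bijective. ∎

**Credits.** Step 1 reproduces the argument of [R3, Theorem 2.2.6]; the commutativity of $A$ is in [HU]. Conjugation by $X$ and the description of the centre appear in [R2]. Step 4 is the usual normal form for generalized Weyl algebras [Ba], also used in [R2]. Step 3 is a finite-difference version of the classical slice argument for locally nilpotent derivations (see [F]). Its use here, in place of the Harish-Chandra isomorphism, appears to be new.

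## 3. Proof of Theorem 2

We first recall the standard description of $\mathbb C[V]$. The irreducible factors of a semi-invariant of a connected group are again semi-invariants. In particular, the irreducible factors of $f$ lie in $\mathbb C[V]^{G'}=\mathbb C[f]$, so $f$ is irreducible. Likewise, the highest weight vectors of $\mathbb C[V]$ are, up to scalars, the monomials $\Delta^{\mathbf a}=\prod_i\Delta_i^{a_i}$.

By multiplicity freeness, distinct monomials have distinct weights $\lambda_{\mathbf a}=\sum a_i\lambda_i$. So the $\lambda_i$ are linearly independent, and in particular finite in number. We have
$$\mathbb C[V]=\bigoplus_{\mathbf a\in\mathbb N^{r+1}}M_{\mathbf a},$$
where $M_{\mathbf a}$ is simple of highest weight $\lambda_{\mathbf a}$. Each $M_{\mathbf a}$ remains simple under $G'$, since the centre of $G$ acts on it by scalars.

As a $G$-module, $D(V)\cong\mathbb C[V]\otimes\mathbb C[V^*]$. Therefore
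$$D(V)^{G'}\cong\bigoplus_{\mathbf a,\mathbf b}\operatorname{Hom}_{G'}(M_{\mathbf a},M_{\mathbf b}).$$
A summand is nonzero exactly when $\lambda_{\mathbf b}-\lambda_{\mathbf a}$ is trivial on $T'$. It is then a line, spanned by a map sending $\Delta^{\mathbf a}$ to $\Delta^{\mathbf b}$, so its weight is $\lambda_{\mathbf b}-\lambda_{\mathbf a}$. Identify characters of $G$ with their restrictions to $T$. The weights of $G$ on $D(V)^{G'}$ then form exactly the lattice
$$\Lambda=\{\lambda\in\mathbb Z\lambda_0\oplus\dots\oplus\mathbb Z\lambda_r:\ \lambda|_{T'}=0\}.$$

The subalgebra $D(V)^H=A[X,Y]$ is the sum of the weight spaces with weights in $\mathbb Z\lambda_0$. Since $\lambda_0|_{T'}=0$, we conclude that
$$D(V)^{G'}=D(V)^H\iff\Lambda=\mathbb Z\lambda_0\iff\text{(I)}.$$
This proves (b) and the first equality in (a). The second equality follows from the first, because every element of $D(\Omega)$ has the form $X^{-m}D$ with $D\in D(V)$, and $X$ is $H$-invariant. Given these two equalities, Theorem 1 yields (R).

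For (c), the rank of $\Lambda$ is at most $\dim T/T'$, which is the dimension of the centre of $G$. If this is at most one, then $\Lambda\subset\mathbb Q\lambda_0$. The independence of the $\lambda_i$ then gives $\Lambda=\mathbb Z\lambda_0$. If $V$ is irreducible, the centre of $G$ consists of scalars, so this applies. ∎

## 4. A counterexample to the unrestricted statement

This example can be checked independently of the rest of the paper.

Let $SL_2\times(\mathbb C^*)^2$ act on pairs $(v,w)\in V=\mathbb C^2\oplus\mathbb C^2$, with the torus scaling $v$ and $w$ separately. The torus distinguishes bidegrees. The polynomials of bidegree $(m,n)$ form the $SL_2$-module
$$S^m\otimes S^n=S^{m+n}\oplus S^{m+n-2}\oplus\dots\oplus S^{|m-n|},\qquad S^j=\operatorname{Sym}^j\mathbb C^2 .$$
So $V$ is multiplicity free. Invariants of $SL_2$ occur only for $m=n$, and then exactly once. Hence $\mathbb C[V]^{G'}=\mathbb C[f]$ with $f=v_1w_2-v_2w_1$, which is not $G$-invariant. All the hypotheses of (R) hold.

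Let $E_v,E_w$ be the Euler operators in $v$ and $w$, and put
$$N=E_v-E_w,\qquad P=v_1\frac{\partial}{\partial w_1}+v_2\frac{\partial}{\partial w_2}.$$
The operator $N$ comes from the Lie algebra of $G$, so it commutes with $A$. It also commutes with $X$ and $Y$, which have bidegrees $(1,1)$ and $(-1,-1)$. The polarization operator $P$ is $SL_2$-invariant, but $[N,P]=2P$. Therefore
$$P\in D(V)^{G'}\setminus A[X,Y],$$
and (R) fails.

The gap in the published argument is in the proof of [R3, Proposition 2.2.8]. That proof asserts that a rational $B$-semi-invariant whose weight is trivial on $T'$ is a $G$-semi-invariant. This is true for polynomials, but here $v_1/w_1$ is a counterexample.

Reducibility alone is not an obstruction. Let $SL_n\times(\mathbb C^*)^2$ act on $\mathbb C^n\oplus(\mathbb C^n)^*$, with $f$ the natural pairing. Then $r=2$, and the two restricted weights are the fundamental weights $\omega_1$ and $\omega_{n-1}$. So (R) holds for every $n\ge3$. The example above is the case $n=2$.

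## References

Numbered statements of [R2] and [R3] refer to the arXiv versions.

- **[Ba]** V. V. Bavula, *Generalized Weyl algebras and their representations*, Algebra i Analiz 4 (1992), 75–97.
- **[F]** G. Freudenburg, *Algebraic Theory of Locally Nilpotent Derivations*, Springer, 2006.
- **[HU]** R. Howe and T. Umeda, *The Capelli identity, the double commutant theorem, and multiplicity-free actions*, Math. Ann. 290 (1991), 565–619.
- **[K]** F. Knop, *Some remarks on multiplicity free spaces*, in: Representation Theories and Algebraic Geometry, Kluwer, 1998, 301–317.
- **[L]** T. Levasseur, *Radial components, prehomogeneous vector spaces, and rational Cherednik algebras*, Int. Math. Res. Not. 2009, no. 3, 462–511; arXiv:0801.1289.
- **[R1]** H. Rubenthaler, *Invariant differential operators and an infinite dimensional Howe-type correspondence. Part I*, arXiv:0802.0440.
- **[R2]** H. Rubenthaler, *Algebras of invariant differential operators on a class of multiplicity free spaces*, C. R. Math. Acad. Sci. Paris 347 (2009), 1343–1346; arXiv:0910.5664.
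- **[R3]** H. Rubenthaler, *Invariant differential operators on a class of multiplicity free spaces*, Pacific J. Math. 270 (2014); arXiv:1103.1721.
- **[S]** S. P. Smith, *A class of algebras similar to the enveloping algebra of sl(2)*, Trans. Amer. Math. Soc. 322 (1990), 285–314.
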